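\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hup}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\HQS}{\mathrm{HQS}}
\newcommand{\HQC}{\mathrm{HQC}}
\newcommand{\HT}{\mathcal H_{\T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mean}{\mathfrak m}

\title[Two Harmonic Quasiconformal Factors]
{Every Bi-Lipschitz Homeomorphism of the Line is a Composition of Two Harmonic Quasiconformal Boundary Maps}
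\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30C62, 30H05, 30E25, 42A50}
\keywords{Harmonic quasiconformal mapping, boundary correspondence, bi-Lipschitz homeomorphism, factorization, Hilbert transform}

\begin{document}

\begin{abstract}
The boundary values of the harmonic quasiconformal self-maps of the upper half-plane fixing $\infty$ form a class $\HQS(\R)$ of bi-Lipschitz homeomorphisms. Answering a question of Kalaj and Pavlovi\'c, Liu and Shen showed that this class is not closed under composition. We prove that every increasing bi-Lipschitz homeomorphism $h$ of $\R$ is a composition of two members of $\HQS(\R)$, and that the same holds on the circle. If $L$ is the ratio of the largest to the smallest slope of $h$, then this ratio for each factor can be taken at most $1+C\sqrt{L(L-1)}$, which is optimal up to the absolute constant $C$. On the line, the factors have harmonic extensions with dilatation at most $1+C\sqrt{L(L-1)}\log(eL)$, which is of optimal order apart from the logarithm.
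\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Quasiconformality survives composition and inversion, whereas harmonicity usually survives neither. By the theorem of Beurling and Ahlfors~\cite{BA}, the quasiconformal self-maps of the upper half-plane $\Hup$ that fix $\infty$ induce on $\R$ the group of quasisymmetric homeomorphisms. Write $\HQC(\Hup)$ for those self-maps that are also harmonic in the Euclidean sense, and $\HQS(\R)$ for the set of their boundary values. This paper determines which homeomorphisms are obtained by composing members of $\HQS(\R)$.

According to Kalaj and Pavlovi\'c~\cite[Theorem~3.1]{KP} (see also \cite[Section~2]{LS}), the members of $\HQC(\Hup)$ are exactly the maps
\begin{equation}\label{eq:rep}
 F(z)=x_0+\re\int_0^z q(\zeta)\,d\zeta+i\kappa\im z,
\end{equation}
where $x_0\in\R$, $\kappa>0$, $q\in H^\infty(\Hup)$ and $\inf\re q>0$. Hence, for an increasing homeomorphism $h$,
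\begin{equation}\label{eq:KP}
 h\in\HQS(\R)\quad\Longleftrightarrow\quad
 h\text{ is bi-Lipschitz and }h'\in\re H^\infty(\Hup).
\end{equation}
The last condition says that $h'$ has a bounded Hilbert transform. Pavlovi\'c~\cite{Pavlovic} had obtained the corresponding criterion on the circle.

Kalaj and Pavlovi\'c asked whether $\HQS(\R)$ is a group. Liu and Shen \cite[Theorems~3.1 and~4.2]{LS} recently showed that it is not. On the line and on the circle, they exhibited members $g$ of the class, arbitrarily close to the identity, for which $g\circ g$ and $g^{-1}$ lie outside it. Their examples come from the function $z^i$ and are smooth away from the origin. They leave open how large the group generated by $\HQS(\R)$ is.

We show that this group is as large as \eqref{eq:KP} permits, and that a single composition already produces all of it:
\[
 \{f\circ g:f,g\in\HQS(\R)\}
 =\{\text{increasing bi-Lipschitz maps of }\R\}.
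\]
The result is quantitative. For an increasing bi-Lipschitz map $h$ put
\[
 L(h)=\frac{\operatorname{ess\,sup}h'}{\operatorname{ess\,inf}h'},
\]
and for $h\in\HQS(\R)$ let $K(h)$ be the infimum of the maximal dilatations of its extensions in $\HQC(\Hup)$. Our main result, Theorem~\ref{thm:line}, writes any $h$ with $L(h)=L$ as a composition of two factors $k\in\HQS(\R)$ with
\begin{equation}\label{eq:main}
 L(k)\le1+C\sqrt{L(L-1)},\qquad
 K(k)\le1+C\sqrt{L(L-1)}\,\log(eL).
\end{equation}
A two-factor theorem for a different class that is not a group, the conformal weldings, is due to Rodriguez~\cite{Rodriguez}; it is not used here.

Section~\ref{sec:product} solves a nonlinear boundary value problem for a pair of bounded analytic functions, which is the main step. Section~\ref{sec:small} treats maps near the identity by a separate argument. The factorization theorems for the line and the circle follow in Sections~\ref{sec:real} and~\ref{sec:circle}. In Section~\ref{sec:sharp} we show that the first bound in \eqref{eq:main} has the right order for all $L$, that the second has the right order up to the factor $\log(eL)$, and that the theorem fails if exactly one of the factors is inverted. Section~\ref{sec:questions} records what remains open.

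Throughout, $C$ and $c$ denote positive absolute constants, and $X\asymp Y$ means $cY\le X\le CY$. Functions in Hardy spaces are identified with their boundary values.

\section{Products of real parts of bounded analytic functions}\label{sec:product}
In view of \eqref{eq:KP}, factoring $h$ amounts to solving $h'=\re q_1\cdot(\re q_2)\circ g$ with $g'=\re q_1$. We first solve this equation with a prescribed homeomorphism in place of $g$.

Functions on the unit circle $\T$ are regarded as $2\pi$-periodic functions on $\R$, and their norms are taken with respect to $dt/2\pi$. Recall that the conjugation operator $\HT$ has norm $1$ on real $L^2(\T)$, and norm $\cot(\pi/2p)\le p$ on real $L^p(\T)$ for $2\le p<\infty$; see~\cite{Pichorides}. For $M\ge1$, let $\mathcal S_M$ be the set of Lipschitz functions $\sigma:\R\to\R$ with
\[
 \sigma(0)=0,\qquad \sigma(t+2\pi)=\sigma(t)+2\pi,\qquad
 1/M\le\sigma'\le M\quad\text{a.e.}
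\]
It is convex, and compact for uniform convergence.

\begin{theorem}\label{thm:product}
There is an absolute constant $C_0\ge1$ with the following property. Let $M\ge1$, and let $w$ be measurable on $\T$ with $0<w\le1$. For every $\sigma\in\mathcal S_M$ there are $Q_1,Q_2\in H^\infty(\T)$ such that, almost everywhere,
\begin{equation}\label{eq:product}
 \re Q_1\cdot(\re Q_2)\circ\sigma=w,\qquad
 0<\re Q_j\le C_0,\qquad |Q_j|\le C_0\log(eM).
\end{equation}
They can be chosen so that $\sigma\mapsto Q_1$ is continuous from $\mathcal S_M$ to $L^1(\T)$.
\end{theorem}

We shall obtain $Q_j$ by substituting two possibly unbounded analytic functions into a fixed function of two variables. For $0<\delta\le1/2$ and $j=1,2$, define
\begin{equation}\label{eq:Gamma}
 \Gamma_j(W,Z)=\sum_{k\in j+2\mathbb Z}
 \frac{\delta^{6k}Z+(\delta^{6k}W)^2}{1+(\delta^{6k}W)^4},
 \qquad W\ne0,\quad |\arg W|<\frac\pi8,\quad Z\in\mathbb C.
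\end{equation}
In this sector $|1+W^4|\ge\max\{1,|W|^4\}$. Comparison with geometric series shows that $\Gamma_j$ is holomorphic and
\begin{equation}\label{eq:Gamma-bound}
 |\Gamma_j(W,Z)|\le C\bigl(1+|Z|/|W|\bigr).
\end{equation}
The reason for this choice is that, at each size of $W$, at least one of $\re\Gamma_1$ and $\re\Gamma_2$ can be adjusted by a relatively small change of $\re Z$. The two functions take turns as $|W|$ grows.

To make this precise, let $\mathcal C$ be the closed convex cone of points
$\xi=(r,u_1,v_1,s_1,u_2,v_2,s_2)\in\R^7$ with
\[
 r/2\le u_j\le2r,\qquad |v_j|\le7r,\qquad |s_j|\le r/250\qquad(j=1,2).
\]
On $\mathcal C$ we have $|\xi|\le Cr$, and $\mathcal C^*=\mathcal C\setminus\{0\}$ is convex.

\begin{lemma}\label{lem:model}
Let $0<\delta\le1/2$ and $p\ge100$. There are a number $\gamma>0$, depending only on $\delta$, and continuous functions $\Phi_1,\Phi_2:(0,1]\times\mathcal C^*\to\R$ such that
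\begin{equation}\label{eq:Phi}
 |\Phi_j(w,\xi)|\le C\delta r,\qquad
 |\Phi_j(w,\xi)-\Phi_j(w,\xi')|\le C\delta|\xi-\xi'|,
\end{equation}
and such that $W_j=u_j+iv_j/p$ and $Z_j=\Phi_j(w,\xi)+ips_j$ satisfy
\begin{equation}\label{eq:model}
 0<\re\Gamma_j(W_j,Z_j)\le C,\qquad
 \re\Gamma_1(W_1,Z_1)\,\re\Gamma_2(W_2,Z_2)=\gamma w.
\end{equation}
The constant $C$ is independent of $\delta$, $p$ and $w$.
\end{lemma}

\begin{proof}
Since $ps_j\im W_j^4=4s_ju_jv_j\re W_j^2$, for real $x$ we have
\[
 \re\frac{x+ips_j+W_j^2}{1+W_j^4}=xA_j(\xi)+B_j(\xi),
\]
where
\[
 A_j=\frac{1+\re W_j^4}{|1+W_j^4|^2},\qquad
 B_j=\frac{(\re W_j^2)\,(1+|W_j|^4+4s_ju_jv_j)}{|1+W_j^4|^2}.
\]
On $\mathcal C^*$ we have $|W_j|\asymp r$, $|\arg W_j|\le14/p<1/7$, and
\[
 |4s_ju_jv_j|\le\tfrac{112}{250}u_j^3\le\tfrac12(1+|W_j|^4).
\]
Therefore
\begin{gather*}
 \re W_j^2\asymp r^2,\qquad |1+W_j^4|^2\asymp1+r^8,\\
 1+\re W_j^4\asymp1+r^4,\qquad 1+|W_j|^4+4s_ju_jv_j\asymp1+r^4.
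\end{gather*}
The four left-hand sides are polynomials in $\xi$ of degrees $2,8,4,4$, with coefficients bounded independently of $p$, and the first is homogeneous. So each of them is a positive function $P$ satisfying
\begin{equation}\label{eq:tame}
 |\nabla P|\le CP/r\qquad\text{on }\mathcal C^*.
\end{equation}
Here and below gradients are taken in $\xi$. Property \eqref{eq:tame} holds for $P=r$ and passes to products and quotients. It also passes, with no change of the constant, to dilates $P(\lambda\xi)$, to positive multiples and to sums.

Put $t_k=\delta^{6k}r$ and, summing over $k\in j+2\mathbb Z$,
\[
 \alpha_j=\sum_k t_kA_j(\delta^{6k}\xi)\asymp\sum_k\frac{t_k}{1+t_k^4},
 \qquad
 \beta_j=\sum_k B_j(\delta^{6k}\xi)\asymp\sum_k\frac{t_k^2}{1+t_k^4}.
\]
Then $\alpha_j$ and $\beta_j$ satisfy \eqref{eq:tame}, and
\begin{equation}\label{eq:affine}
 \re\Gamma_j(W_j,x+ips_j)=\alpha_j\,\frac xr+\beta_j.
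\end{equation}
Each parity class contains an index $k$ with $\delta^6\le t_k\le\delta^{-6}$. Hence $c\delta^{12}\le\beta_j\le C$. We set $\gamma=(c\delta^{12})^2$, so that $\gamma\le\beta_1\beta_2$.

Let $E_j$ be the set of $r>0$ such that $\delta^7/2<t_k<2\delta$ for some $k\in j+2\mathbb Z$. For such $r$ and $k$ we have $t_k\le1\le t_{k-2}$, whence
\begin{equation}\label{eq:ratio}
 \frac{\beta_j}{\alpha_j}\le C\,\frac{t_k^2+t_{k-2}^{-2}}{t_k}
 =C\Bigl(t_k+\frac{\delta^{24}}{t_k^3}\Bigr)\le C\delta.
\end{equation}
By continuity the bound $\beta_j/\alpha_j\le C\delta$ holds for $r$ in the closure of $E_j$ in $(0,\infty)$. The intervals $\{r:\delta^7\le t_k\le\delta\}$, $k\in\mathbb Z$, cover $(0,\infty)$. Thus, in the variable $\log r$, the complements of $E_1$ and $E_2$ are at distance at least $\log2$. Choose a smooth $\vartheta:(0,\infty)\to[-1,1]$ with $\vartheta=1$ off $E_1$, $\vartheta=-1$ off $E_2$, and $|\vartheta'(r)|\le C/r$. Define
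\begin{gather*}
 \rho=\frac{\gamma w}{\beta_1\beta_2}\in(0,1],\qquad d=(1-\rho)\vartheta(r),\\
 N_1=\tfrac12\bigl(\sqrt{d^2+4\rho}+d\bigr),\qquad
 N_2=\tfrac12\bigl(\sqrt{d^2+4\rho}-d\bigr).
\end{gather*}
Then $N_1N_2=\rho$, $0<N_j\le1$, and $N_j=1$ when $r\notin E_j$. Since $|\nabla\rho|\le C\rho/r$,
\[
 |\nabla N_j|\le|\nabla d|+\frac{|\nabla\rho|}{2\sqrt\rho}\le\frac Cr.
\]

Finally, let
\[
 \Phi_j=r\,\frac{\beta_j}{\alpha_j}\,(N_j-1).
\]
This function vanishes for $r\notin E_j$. By \eqref{eq:tame} and \eqref{eq:ratio}, $|\Phi_j|\le C\delta r$ and $|\nabla\Phi_j|\le C\delta$ on all of $\mathcal C^*$, and convexity gives \eqref{eq:Phi}. By \eqref{eq:affine}, $\re\Gamma_j(W_j,Z_j)=\beta_jN_j$, which gives \eqref{eq:model}.
\end{proof}

From now on we take
\[
 p=\max\{100,\,2\log_2(5M)\},\qquad\text{so that}\qquad(5M)^{2/p}\le2.
\]
For $\sigma\in\mathcal S_M$ we use two conjugation operators and two Hardy spaces:
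\[
 \mathcal H_1=\HT,\quad
 \mathcal H_2x=\bigl(\HT(x\circ\sigma^{-1})\bigr)\circ\sigma,\qquad
 \mathcal A_1=H^p(\T),\quad \mathcal A_2=H^p(\T)\circ\sigma.
\]
Each $\mathcal A_j$ is a closed subspace of $L^p$, and it contains $x+i\mathcal H_jx$ for every real $x\in L^p$. For $1\le\nu<\infty$, composition with $\sigma^{\pm1}$ has norm at most $M^{1/\nu}$ on $L^\nu$. Hence
\begin{equation}\label{eq:norms}
 \|\mathcal H_jx\|_2\le M\|x\|_2,\qquad \|\mathcal H_jx\|_p\le2p\|x\|_p.
\end{equation}
Approximating $x$ by continuous functions, we also see that $(x,\sigma)\mapsto x\circ\sigma^{\pm1}$ is continuous from $L^\nu\times\mathcal S_M$ to $L^\nu$. So $\mathcal H_jx$ is jointly continuous in $(x,\sigma)$, both in $L^2$ and in $L^p$.

The next lemma provides majorants that are analytic for the two structures and comparable to each other.

\begin{lemma}\label{lem:majorant}
For $0\le\eta\in L^p$ and $\sigma\in\mathcal S_M$ there are real functions $r,u_1,v_1,u_2,v_2\in L^p$, depending continuously on $(\eta,\sigma)$, such that $u_j+iv_j/p\in\mathcal A_j$ and
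\[
 \eta\le r,\qquad \|r\|_p\le2\|\eta\|_p,\qquad r/2\le u_j\le2r,\qquad |v_j|\le7r.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:norms}, the right-hand side of
\[
 m=\eta^{p/2}+\frac1{4M}\bigl(|\mathcal H_1m|+|\mathcal H_2m|\bigr)
\]
is a contraction of real $L^2$ with constant $1/2$. It is continuous in $(\eta,\sigma)$, and therefore so is its fixed point $m$. Moreover,
\[
 m\ge\eta^{p/2},\qquad \|m\|_2\le2\|\eta^{p/2}\|_2,\qquad |\mathcal H_jm|\le4Mm.
\]
Put $r=m^{2/p}$ and $V_j=u_j+iv_j/p=(m+i\mathcal H_jm)^{2/p}$, using the principal branch. The power $2/p$ of an $H^2$ function with nonnegative real part belongs to $H^p$, so $V_j\in\mathcal A_j$. We have
\[
 r\le|V_j|\le(5M)^{2/p}r\le2r,\qquad |\arg V_j|\le\pi/p,
\]
and the stated inequalities follow. Continuity in $L^p$ holds because $\zeta^{2/p}$ is H\"older continuous with exponent $2/p$ on the closed right half-plane.
\end{proof}

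\begin{proof}[Proof of Theorem~\ref{thm:product}]
We construct functions $\xi^n\in L^p(\T;\R^7)$, starting from the constant $\xi^0=(1,1,0,0,1,0,0)$. Suppose that $\xi^n$ takes its values in $\xi^0+\mathcal C\subset\mathcal C^*$. Set
\[
 s_j^{n+1}=\frac1p\,\mathcal H_j\bigl[\Phi_j(w,\xi^n)\bigr],\qquad
 \eta^n=250\sum_{j=1}^2|s_j^{n+1}-s_j^n|.
\]
The other five coordinates of $\xi^{n+1}$ are obtained by adding to those of $\xi^n$ the five functions that Lemma~\ref{lem:majorant} assigns to $\eta^n$. Then $\xi^{n+1}-\xi^n\in\mathcal C$ almost everywhere, so the construction can be continued. Also $u_j^n+iv_j^n/p\in\mathcal A_j$ for all $n$.

By Lemma~\ref{lem:majorant}, \eqref{eq:norms} and \eqref{eq:Phi}, we have $\|\xi^1-\xi^0\|_p\le C$ and
\[
 \|\xi^{n+1}-\xi^n\|_p\le C\|\eta^n\|_p\le C_1\delta\,\|\xi^n-\xi^{n-1}\|_p\qquad(n\ge1).
\]
Here $C_1\ge1$ is absolute, because the factor $1/p$ cancels the norm of $\mathcal H_j$. Fix $\delta=1/(2C_1)$. Then $\gamma$ is an absolute constant, and $\xi^n$ converges in $L^p$, uniformly in $\sigma$, to a function $\xi$ with values in $\xi^0+\mathcal C$. Each $\xi^n$ depends continuously on $\sigma$, and hence so does $\xi$. In the limit $ps_j=\mathcal H_j[\Phi_j(w,\xi)]$. Consequently both
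\[
 W_j=u_j+iv_j/p\qquad\text{and}\qquad Z_j=\Phi_j(w,\xi)+ips_j
\]
belong to $\mathcal A_j$.

The pairs $(W_1,Z_1)$ and $(W_2,Z_2)\circ\sigma^{-1}$ consist of $H^p$ functions. Their boundary values lie in the closed convex set
\[
 \{(W,Z):\re W\ge\tfrac12,\ |\im W|\le\tfrac17\re W,\ |Z|\le Cp\re W\}.
\]
By the Poisson formula their values in the disk lie there too. This set is contained in the domain of $\Gamma_j$, and $|\Gamma_j|\le Cp$ on it by \eqref{eq:Gamma-bound}. Thus
\[
 Q_1=\gamma^{-1/2}\,\Gamma_1(W_1,Z_1),\qquad
 Q_2=\gamma^{-1/2}\,\Gamma_2(W_2,Z_2)\circ\sigma^{-1}
\]
belong to $H^\infty(\T)$ and have norm at most $Cp\le C\log(eM)$. The other assertions in \eqref{eq:product} follow from \eqref{eq:model}. Finally, $Q_1$ is uniformly bounded and depends continuously on $\sigma$ in measure, hence in $L^1$.
\end{proof}

\begin{remark}
Several ingredients are adapted from known techniques. The equation for $m$ is a form of Rubio de Francia's iteration~\cite{Rubio}. Cutting off by rational functions of an analytic majorant is in the spirit of Bourgain's analytic partition of unity~\cite{Bourgain} and of Kislyakov's treatment of it~\cite{Kislyakov}. Prescribing real parts as functions of imaginary parts with a small Lipschitz constant goes back to Bishop's construction of analytic disks~\cite{Bishop}.
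\end{remark}

\section{Factorization near the identity}\label{sec:small}
Theorem~\ref{thm:product} does not give nearly constant $Q_j$ when $w$ is nearly constant. In that case we use a second-order effect instead. The same effect underlies the examples of~\cite{LS}, where $g'$ is a multiple of $1+\varepsilon\re z^i$. We replace $z^i$ by an outer function whose modulus is selected by a fixed point theorem.

\begin{theorem}\label{thm:small}
There is $\varepsilon_0>0$ such that every bi-Lipschitz $h:\R\to\R$ with $\|h'-1\|_\infty\le\varepsilon\le\varepsilon_0$ can be written as $h=f\circ g$, where $f,g\in\HQS(\R)$ and
\[
 g'=\re q_1,\qquad f'=\re q_2,\qquad q_j\in H^\infty(\Hup),\qquad
 \|q_j-1\|_\infty\le C\sqrt\varepsilon\le\tfrac12.
\]
If $h'$ is $2\pi$-periodic, then $g'$ can be taken $2\pi$-periodic.
\end{theorem}

Let $\mathcal B$ be the closed unit ball of real $L^\infty(\R)$. Given $0<a\le1/8$ and $0<\tau\le1/2$, we associate with $b\in\mathcal B$ the functions
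\begin{equation}\label{eq:outer}
\begin{gathered}
 S_b(z)=\frac i\pi\int_\R\Bigl(\frac1{z-t}+\frac t{1+t^2}\Bigr)b(t)\,dt,
 \qquad \phi_b=e^{\tau S_b},\\
 g_b(x)=x+a\int_0^x\re\phi_b(t)\,dt.
\end{gathered}
\end{equation}
The real part of $S_b$ is the Poisson integral of $b$. Hence $|\phi_b|\le2$ in $\Hup$, $|\phi_b|=e^{\tau b}$ on $\R$, and $g_b\in\HQS(\R)$.

The Carleson norm of a positive measure $\lambda$ on $\Hup$ is the supremum $\|\lambda\|_*$ of $\lambda(I\times(0,|I|))/|I|$ over bounded intervals $I$. We need three classical facts from \cite[Chapters~II, IV and~VI]{Garnett}.
\begin{enumerate}[label=(\alph*)]
\item The measure $y|S_b'|^2\,dx\,dy$ has Carleson norm at most $C\|b\|_\infty^2$.
\item For $k\in H^1(\Hup)$ we have $\int|k|\,d\lambda\le C\|\lambda\|_*\|k\|_1$.
\item The distance from $\chi\in L^\infty(\R)$ to $H^\infty(\Hup)$ is attained, and equals the norm of the functional $k\mapsto\int_\R\chi k\,dx$ on $H^1(\Hup)$. The functions that are continuous on $\overline\Hup$ and $O(|z|^{-2})$ at infinity are dense in $H^1(\Hup)$.
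\end{enumerate}

\begin{lemma}\label{lem:transport}
For each $b\in\mathcal B$ there is $\psi\in H^\infty(\Hup)$ with
\[
 \|\psi\circ g_b-\phi_b\|_{L^\infty(\R)}\le Ca\tau^2.
\]
If $b$ is $2\pi$-periodic, then so is $\phi_b$, and $\psi\circ g_b$ can be taken $2\pi$-periodic.
\end{lemma}

\begin{proof}
Write $\phi=\phi_b$ and $g=g_b$. Extend $g$ to $\Hup$ by
\[
 E(z)=z+a\re\int_0^z\phi(\zeta)\,d\zeta+iay\,\overline{\phi(z)},\qquad z=x+iy.
\]
Then
\[
 E_z=1+a\re\phi,\qquad E_{\bar z}=iay\,\overline{\phi'},\qquad \im E=y(1+a\re\phi).
\]
Cauchy's estimate gives $y|\phi'|\le2$, so $E-\id$ is $\frac12$-Lipschitz. After reflection in $\R$, the map $E$ is therefore a $2$-bi-Lipschitz homeomorphism of $\mathbb C$ that preserves $\Hup$.

Let $\chi=\phi\circ E^{-1}$ on $\Hup$. The measure $|\bar\partial\chi|\,dx\,dy$ is the image under $E$ of
\[
 |\phi'E_{\bar z}|\,dx\,dy=ay|\phi'|^2\,dx\,dy\le4a\tau^2y|S_b'|^2\,dx\,dy.
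\]
By (a) and the bi-Lipschitz property, its Carleson norm is at most $Ca\tau^2$. Since $E^{-1}$ takes vertical segments to nontangential arcs, $\chi(x+iy)\to\phi(g^{-1}(x))$ as $y\downarrow0$ for almost every $x$. Let $k$ belong to the dense class in (c). Applying Green's formula on $\{y>y_0\}$, letting $y_0\downarrow0$ and using (b), we get
\[
 \Bigl|\int_\R(\phi\circ g^{-1})\,k\,dx\Bigr|
 \le2\iint_\Hup|k|\,|\bar\partial\chi|\,dx\,dy\le Ca\tau^2\|k\|_1.
\]
Now (c) gives $\psi$.

If $b$ is $2\pi$-periodic, then its Poisson integral is the real part of an analytic function of $e^{iz}$, so $S_b$ and $\phi$ are $2\pi$-periodic. Hence $\phi\circ g^{-1}$ has period $T=g(2\pi)$. We may replace $\psi$ by a weak-star cluster point of the averages $N^{-1}\sum_{n=1}^N\psi(\,\cdot+nT)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We may assume $\varepsilon>0$. All implied constants in this proof are absolute. Put
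\[
 R(\zeta)=1-a\zeta+\tfrac12a^2(1+\zeta^2).
\]
On $\R$ we have $2(\re\phi_b)^2=e^{2\tau b}+\re(\phi_b^2)$. Expanding $1/(1+a\re\phi_b)$, we obtain
\[
 \frac1{g_b'}=\re R(\phi_b)+a^2\tau b+O(a^3+a^2\tau^2).
\]
Take $\psi$ from Lemma~\ref{lem:transport} and set $q=R(\psi)$. Then $\|q-1\|_\infty\le C_2a$ and $q\circ g_b=R(\phi_b)+O(a^2\tau^2)$. It follows that
\begin{equation}\label{eq:relation}
 g_b'\cdot(\re q)\circ g_b=h'+a^2\tau(\tilde b-b)
\end{equation}
for a real function $\tilde b$ with
\[
 \|\tilde b\|_\infty\le C_3\Bigl(\frac{\varepsilon}{a^2\tau}+\frac a\tau+\tau\Bigr).
\]
Here $C_2,C_3\ge1$ are absolute. Choose $\tau=1/(3C_3)$ and $a=\sqrt\varepsilon/\tau$, and take $\varepsilon_0\le\tau^6$ so small that $C_2a\le1/2$. Then $a\le\tau^2\le1/8$ and $\tilde b\in\mathcal B$.

Let $\mathcal T(b)$ be the set of all $\tilde b\in\mathcal B$ for which \eqref{eq:relation} holds with some $q\in H^\infty(\Hup)$ satisfying $\|q-1\|_\infty\le C_2a$. This set is convex, and we have just seen that it is nonempty. Give $\mathcal B$ the weak-star topology, in which it is compact and metrizable. We claim that the graph of $\mathcal T$ is closed. Indeed, \eqref{eq:relation} is equivalent to
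\begin{equation}\label{eq:integrated}
 \int_0^{g_b(x)}\re q\,dt=h(x)-h(0)+a^2\tau\int_0^x(\tilde b-b)\,dt\qquad(x\in\R).
\end{equation}
Suppose that $b_n\to b$ and $\tilde b_n\to\tilde b$, where $\tilde b_n\in\mathcal T(b_n)$. Along a subsequence, the corresponding functions $q_n$ converge weak-star to some $q\in H^\infty(\Hup)$ with $\|q-1\|_\infty\le C_2a$. By \eqref{eq:outer}, $\phi_{b_n}\to\phi_b$ boundedly and pointwise in $\Hup$, hence weak-star on $\R$. So $g_{b_n}(x)\to g_b(x)$ for each $x$, and \eqref{eq:integrated} passes to the limit. This proves the claim.

The Kakutani--Fan theorem~\cite{Fan} states that a set-valued self-map of a nonempty compact convex set in a locally convex Hausdorff space has a fixed point, provided its graph is closed and its values are nonempty and convex. Choose $b\in\mathcal T(b)$, and put $g=g_b$ and $f=h\circ g^{-1}$. Then $g'=\re(1+a\phi_b)$, and \eqref{eq:relation} says that $f'=\re q$. This is the required factorization. If $h'$ is $2\pi$-periodic, the last part of Lemma~\ref{lem:transport} allows us to run the same argument on the $2\pi$-periodic members of $\mathcal B$.
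\end{proof}

\begin{remark}
Comparing Hardy spaces before and after a change of variable by means of an extension satisfying a Carleson condition is a method of Semmes~\cite{Semmes}; see also David~\cite{David} for the comparison problem. For earlier applications of the Kakutani--Fan theorem to Hardy spaces, see Rutsky~\cite{Rutsky}.
\end{remark}

\section{The real-line factorization}\label{sec:real}
The Beltrami coefficient $\mu_F$ and the pointwise dilatation $D_F$ of the map \eqref{eq:rep} satisfy
\begin{equation}\label{eq:dilatation}
 |\mu_F|=\Bigl|\frac{q-\kappa}{q+\kappa}\Bigr|,\qquad
 D_F+\frac1{D_F}=\frac{|q|^2+\kappa^2}{\kappa\re q}.
\end{equation}
Let $k\in\HQS(\R)$ and $k'=\re q$. The choices $\kappa=\|q\|_\infty$ and $\kappa=1$ give, respectively,
\begin{equation}\label{eq:Kbounds}
 K(k)\le\frac{2\|q\|_\infty}{\inf\re q},\qquad
 K(k)\le\frac1{1-\|q-1\|_\infty}\quad\text{if }\|q-1\|_\infty<1.
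\end{equation}

\begin{theorem}\label{thm:line}
Let $h$ be an increasing bi-Lipschitz homeomorphism of $\R$, and let $L=L(h)$. There are $f,g\in\HQS(\R)$ such that
\[
 h=f\circ g
\]
and
\begin{align*}
 \max\{L(f),L(g)\}&\le1+C\sqrt{L(L-1)},\\
 \max\{K(f),K(g)\}&\le1+C\sqrt{L(L-1)}\,\log(eL).
\end{align*}
If $h'$ is $2\pi$-periodic, then $g'$ can be taken $2\pi$-periodic.
\end{theorem}

\begin{proof}
Composition with increasing affine maps, on either side, preserves $\HQS(\R)$ and the quantities $L(\cdot)$ and $K(\cdot)$. So we may assume that $h(0)=0$ and $1/L\le h'\le1$. If $L\le1+\varepsilon_0$, the result follows from Theorem~\ref{thm:small} with $\varepsilon=L-1$ and from \eqref{eq:Kbounds}.

Let $L>1+\varepsilon_0$, so that $L\le C\sqrt{L(L-1)}$. Put $M=C_0^2L$ and
\[
 \Omega=\Bigl\{\zeta\in\mathbb C:\frac1{C_0L}\le\re\zeta\le C_0,\ |\zeta|\le C_0\log(eM)\Bigr\}.
\]
This set is compact and convex. By \eqref{eq:KP} and \eqref{eq:Kbounds}, it suffices to find holomorphic $q_1,q_2:\Hup\to\Omega$ such that
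\begin{equation}\label{eq:goal}
 h=f\circ g,\qquad g(x)=\int_0^x\re q_1\,dt,\qquad f(x)=\int_0^x\re q_2\,dt.
\end{equation}

Suppose first that $h'$ is $2\pi$-periodic. Apply Theorem~\ref{thm:product} with $w=h'$, and regard $Q_1,Q_2$ as periodic members of $H^\infty(\Hup)$ by means of $z\mapsto e^{iz}$. Since $w\ge1/L$, \eqref{eq:product} shows that both take their values in $\Omega$. Hence
\[
 (\mathcal F\sigma)(x)=\frac1\lambda\int_0^x\re Q_1\,dt,\qquad
 \lambda=\frac1{2\pi}\int_0^{2\pi}\re Q_1\,dt,
\]
defines a continuous map $\mathcal F:\mathcal S_M\to\mathcal S_M$. By Schauder's theorem it has a fixed point $\sigma$. Put $g=\lambda\sigma$ and $f=h\circ g^{-1}$. Then $g'=\re Q_1$ is $2\pi$-periodic, and
\[
 f'(g(x))=\frac{h'(x)}{\re Q_1(x)}=\re Q_2\bigl(g(x)/\lambda\bigr)\qquad\text{a.e.}
\]
Thus \eqref{eq:goal} holds with $q_1=Q_1$ and $q_2(z)=Q_2(z/\lambda)$. Conjugating by a dilation, we obtain \eqref{eq:goal}, with the same $\Omega$, whenever $h'$ has any positive period.

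For general $h$, let $h_n(0)=0$ and let $h_n'$ be the $2n$-periodic extension of $h'|_{[-n,n)}$. Then $h_n=h$ on $[-n,n]$. Write $h_n=f_n\circ g_n$ as in \eqref{eq:goal}, with functions $q_{j,n}:\Hup\to\Omega$. Along a subsequence, $q_{j,n}\to q_j$ locally uniformly in $\Hup$ and weak-star on $\R$. The limits take their values in $\Omega$. The uniformly Lipschitz maps $f_n,g_n$ then converge locally uniformly to the maps $f,g$ defined by the integrals in \eqref{eq:goal}. Therefore $h=f\circ g$.
\end{proof}

\begin{corollary}\label{cor:group}
The group generated by $\HQS(\R)$ is the group of all increasing bi-Lipschitz homeomorphisms of $\R$. For every $K_0>1$, each element of this group is a finite composition of maps $k\in\HQS(\R)$ with $K(k)<K_0$.
\end{corollary}

\begin{proof}
The first statement follows from \eqref{eq:KP} and Theorem~\ref{thm:line}. For the second, put $h_j(x)=\int_0^x(h')^{j/N}\,dt$ for $0\le j\le N$. Then $h_0=\id$, $h_N=h-h(0)$, and $L(h_j\circ h_{j-1}^{-1})=L(h)^{1/N}$. Take $N$ large and apply Theorem~\ref{thm:line} to each $h_j\circ h_{j-1}^{-1}$.
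\end{proof}

\section{The circle factorization}\label{sec:circle}
Denote by $\HQS(\T)$ the set of boundary values of sense-preserving harmonic quasiconformal homeomorphisms of the unit disk. A sense-preserving homeomorphism $h$ of $\T$ has a lift $\varphi:\R\to\R$ with $h(e^{it})=e^{i\varphi(t)}$. By \cite[Theorem~1.1]{Pavlovic}, $h\in\HQS(\T)$ if and only if $\varphi$ is bi-Lipschitz and $\HT\varphi'$ is bounded. For bi-Lipschitz $h$ we put $L(h)=L(\varphi)$.

\begin{theorem}\label{thm:circle}
Every sense-preserving bi-Lipschitz homeomorphism $h$ of $\T$ is a composition of two members of $\HQS(\T)$. If $L=L(h)$, they can be chosen so that each factor $k$ satisfies $L(k)\le1+C\sqrt{L(L-1)}$.
\end{theorem}

\begin{proof}
We first observe that a circle homeomorphism belongs to $\HQS(\T)$ exactly when its lift belongs to $\HQS(\R)$. Suppose that $q\in H^\infty(\Hup)$ has a $2\pi$-periodic real part. Then $q(z+2\pi)-q(z)$ is constant, and the constant is zero because $q$ is bounded. So $q(z)=Q(e^{iz})$ with $Q$ bounded and analytic in the disk. Conversely, every such $Q$ gives a member of $H^\infty(\Hup)$. The observation now follows from \eqref{eq:KP} and Pavlovi\'c's criterion.

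Apply Theorem~\ref{thm:line} to a lift $\varphi$ of $h$. We get $\varphi=f\circ g$, where $g'$ is $2\pi$-periodic, with mean $\lambda$, say. Replace $g$ by $g/\lambda$ and $f$ by $f(\lambda\,\cdot)$. Now $g$ commutes with translation by $2\pi$, and hence so does $f=\varphi\circ g^{-1}$. Thus $f$ and $g$ are lifts of members of $\HQS(\T)$.
\end{proof}

\section{Sharpness of the factorization}\label{sec:sharp}
All our lower bounds come from a single corner. Let $L>1$, and let $h$ be an increasing bi-Lipschitz homeomorphism of $\R$ such that, for some $\lambda>0$ and all $x$ near $0$,
\begin{equation}\label{eq:corner}
 h(x)=\begin{cases}\lambda Lx,&x\ge0,\\ \lambda x,&x\le0.\end{cases}
\end{equation}
There are such maps with $L(h)=L$, and some of them are lifts of circle homeomorphisms. So part (i) and the bound for $L(k)$ below apply to the circle as well.

\begin{theorem}\label{thm:sharp}
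Let $h$ satisfy \eqref{eq:corner}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $h$ is not of the form $f\circ g^{-1}$ or $f^{-1}\circ g$ with $f,g\in\HQS(\R)$. In particular, $h\notin\HQS(\R)$.
\item If $h=f\circ g$ with $f,g\in\HQS(\R)$, then each factor $k\in\{f,g\}$ satisfies
\begin{align*}
 L(k)&\ge\bigl(\sqrt L+\sqrt{L-1}\bigr)^2\ge1+2\sqrt{L(L-1)},\\
 K(k)&\ge1+c\sqrt{L(L-1)}.
\end{align*}
\end{enumerate}
\end{theorem}

The proof uses logarithmic means, as in \cite[Lemma~3.1]{LS}, but without a periodicity assumption. Fix a free ultrafilter $\mathcal U$ on the positive integers. For bounded measurable $u$ on $(0,1)$, set
\[
 \langle u\rangle=\lim_{n\to\mathcal U}\frac1n\int_{e^{-n}}^1u(t)\,\frac{dt}t.
\]
This is a positive linear functional with $\langle1\rangle=1$, and it depends only on the values of $u$ near $0$. For a bi-Lipschitz homeomorphism $\ell$ of $[0,\infty)$, put $\mean(\ell)=\langle\ell(t)/t\rangle>0$. Then, for $\lambda>0$,
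\begin{equation}\label{eq:mean-rules}
 \mean(\lambda\ell)=\mean\bigl(\ell(\lambda\,\cdot)\bigr)=\lambda\mean(\ell),\qquad
 \mean(\ell^{-1})=\langle t/\ell(t)\rangle.
\end{equation}
For the last identity, substitute $y=\ell(t)$ in $\int\ell^{-1}(y)y^{-2}\,dy$ and integrate by parts. The result is $\int dt/\ell(t)$ plus bounded terms, and the endpoints change only by bounded factors. For an increasing homeomorphism $k$ of $\R$ with $k(0)=0$, write $k_\pm(t)=|k(\pm t)|$, $t\ge0$.

\begin{lemma}\label{lem:balance}
If $k\in\HQS(\R)$ and $k(0)=0$, then
\[
 \mean(k_+)=\mean(k_-),\qquad L(k)\le K(k)^2,\qquad k_+\le CK(k)\,k_-.
\]
\end{lemma}

\begin{proof}
Take an extension \eqref{eq:rep} of $k$, with maximal dilatation $K$. After multiplying by a constant we may assume $\kappa=1$. The function $\Psi(z)=\int_0^zq$ is continuous on $\overline\Hup$ and satisfies $|\Psi(z)|\le\|q\|_\infty|z|$. Apply Cauchy's theorem to $\Psi(z)/z^2$ on $\{z\in\Hup:e^{-n}<|z|<1\}$ and take real parts. This gives
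\[
 \Bigl|\int_{e^{-n}}^1\frac{k_+(t)-k_-(t)}{t^2}\,dt\Bigr|\le2\pi\|q\|_\infty,
\]
and the first assertion follows.

By \eqref{eq:dilatation}, $1/K\le\re q\le K$ and $|q|^2\le2K\re q$. In particular $L(k)\le K^2$. Fix $t>0$, and let $m=k_-(t)/t\ge1/K$ be the average of $\re q$ over $[-t,0]$. The Poisson kernel at $it$ is at least $1/(2\pi t)$ on $[-t,t]$. The function $q^{-1/2}$ is bounded and analytic, with real part at least $|q|^{-1/2}/\sqrt2$. By Jensen's inequality,
\[
 |q(it)|^{-1/2}\ge\frac ct\int_{-t}^0|q|^{-1/2}\,dx
 \ge c\Bigl(\frac1t\int_{-t}^0|q|^2\,dx\Bigr)^{-1/4}\ge c(2Km)^{-1/4}.
\]
Since $Km\ge1$, we conclude that
\[
 k_+(t)/t\le2\pi\re q(it)\le C\sqrt{Km}\le CKm.
\]
Taking the infimum over all extensions completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In each case we may translate the intermediate variable so that $f(0)=g(0)=0$.

(i) If $f=h\circ g$, then \eqref{eq:mean-rules} gives $\mean(f_+)=\lambda L\mean(g_+)$ and $\mean(f_-)=\lambda\mean(g_-)$. This contradicts Lemma~\ref{lem:balance}. If $g=f\circ h$, the same identities hold with $f$ and $g$ interchanged.

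(ii) Near $0$ we have
\[
 f_+=\lambda Lg_+^{-1},\quad f_-=\lambda g_-^{-1},\qquad
 g_+(t)=f_+^{-1}(\lambda Lt),\quad g_-(t)=f_-^{-1}(\lambda t).
\]
By \eqref{eq:mean-rules} and Lemma~\ref{lem:balance}, for either factor $k$ the functions $U_\pm(t)=k_\pm(t)/t$ satisfy
\begin{equation}\label{eq:two-means}
 \langle U_-\rangle=\langle U_+\rangle,\qquad
 \langle1/U_-\rangle=L\langle1/U_+\rangle.
\end{equation}
Put $\Lambda=L(k)$ and $m=\operatorname{ess\,inf}k'$. Since $m\le U_-\le\Lambda m$, we have $U_-/m+\Lambda m/U_-\le1+\Lambda$. Taking means and using the arithmetic--geometric mean inequality, \eqref{eq:two-means}, and the Cauchy--Schwarz inequality, we get
\[
 \frac{(1+\Lambda)^2}{4\Lambda}\ge\langle U_-\rangle\langle1/U_-\rangle
 =L\langle U_+\rangle\langle1/U_+\rangle\ge L.
\]
Hence $\sqrt\Lambda\ge\sqrt L+\sqrt{L-1}$, which is the bound for $L(k)$.

Lemma~\ref{lem:balance} now gives $K(k)\ge1+\sqrt{L-1}$. The second identity in \eqref{eq:two-means} forces $\sup k_+/k_-\ge L$, so the same lemma also gives $K(k)\ge cL$. The first estimate for bounded $L$ and the second for large $L$ yield the bound for $K(k)$.
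\end{proof}

\begin{remark}
By \eqref{eq:mean-rules}, \eqref{eq:two-means} and Lemma~\ref{lem:balance}, neither factor of a corner has its inverse in $\HQS(\R)$. Applying Theorem~\ref{thm:small} to corners with $L$ close to $1$, we recover the conclusion of~\cite{LS} that closure under composition and closure under inversion both fail arbitrarily close to the identity.
\end{remark}

\section{Further questions}\label{sec:questions}
Theorems~\ref{thm:line} and~\ref{thm:sharp} determine the order of the best bound for $L(k)-1$ for all $L$. For the dilatation they give $K(k)-1\asymp\sqrt{L-1}$ as $L\to1$, but as $L\to\infty$ they only place the best bound between $cL$ and $CL\log L$. We do not know whether the logarithm, which enters through the exponent $p$ in Section~\ref{sec:product}, can be removed. We also do not know whether corners are exactly extremal: can both factors always be chosen with $L(k)$ smaller than any given number exceeding $(\sqrt L+\sqrt{L-1})^2$?

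\end{document}
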